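\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{FINITE RODS, GYROSCOPES AND THE REACH OF THE LEVI-CIVITA FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which parts of the Levi-Civita spacetime can be produced by a static body of finite size. The body is a rod with one mirror plane, or a closed loop with no symmetry. A sum rule for gyroscope precession and the positive mass theorem bound the Levi-Civita zone from outside, and a minimal section of the source bounds it from inside. The infinite cylinder with $\sigma\neq0$ is therefore not a limit of such rods. As $\sigma\to0$, the redshift factor across the zone is at most $e^2$ if the energy density is non-negative, and at most $e$ under the dominant energy condition. Smooth bodies surrounded by vacuum show that both numbers are optimal. With non-negative density, a source can flatten into a plane for $\sigma=1/2$ and for no other value. Under the dominant energy condition it cannot flatten at all.
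\end{abstract}

\section{Introduction}

An exact solution acquires a physical meaning when one can say which bodies produce it. For the Levi-Civita (LC) spacetime \cite{1}, with mass parameter $\sigma$ and conicity parameter $a$, the customary answer is a very long cylinder.

Herrera, Ruifern\'andez and Santos \cite{2} tested this answer by carrying gyroscopes around the axis. They were led to favour a plane source for $\sigma=1/2$ and to doubt one for $\sigma=-1/2$. They stressed that their arguments were not conclusive, and they could not locate the source in the flat case $\sigma=1/2$.

Much is known about infinite sources. There are fluid cylinders and walls \cite{3}, and anisotropic cylinders for $0\le\sigma\le1$ \cite{4}. Shells cover every $\sigma\ge0$ if the roles of $z$ and $\phi$ are exchanged at $\sigma=1/2$ \cite{5}, and the energy conditions for shells are analyzed in \cite{6}. Perfect fluid cylinders exist globally and have $\sigma<1/2$ \cite{7}. A review is given in \cite{8}.

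However, these sources all share the symmetries of LC, and none is finite.

The closest result on finite sources is that of Herrera, Paiva and Santos \cite{9}. They obtained LC locally from the $\gamma$ metric by lengthening its rod, at the price of an infinite conical defect. They left open whether a limit with a finite defect exists.

Here we treat finite bodies in general. The relevant quantity is
\begin{equation}
\kappa(r)=\frac{r^{-4\sigma^2}}{\sqrt a},\tag{1}
\end{equation}
which is the factor through which $r$ and $a$ enter the precession found in \cite{2}. We shall prove that the field of a long rod can be close to LC only where
\begin{equation}
1\le\kappa(r)\le 1/B,\tag{2}
\end{equation}
up to errors that we estimate. For non-negative energy density $B=(1-2\sigma)^2$. Under the dominant energy condition one may take $B=|1-2\sigma|$. A nearly identical statement holds for closed loops. No equation of state is assumed, and the ends of the rod are required only to have a mean convex envelope.

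The tools are borrowed. The Gauss-Bonnet argument on a mirror plane is that of Beig and Schoen \cite{10}, and is akin to the virial identity of \cite{11}. Minimal surfaces with a variable contact angle come from Gromov \cite{12}, Li \cite{13} and Wu \cite{14}. The upper bound in (2) for non-negative density is essentially Wu's length estimate; with cylindrical symmetry it is the positivity of Thorne's C-energy \cite{15}. What is new, as far as we know, is the two-sided bound for finite bodies, its form under the dominant energy condition, and its optimality.

Section 2 fixes the notation and the hypotheses. Sections 3 and 4 establish the two sides of (2), and section 5 constructs bodies that approach the bounds. The last section returns to the interpretation of LC.

\section{Notation, hypotheses and the spacetimes.}

\subsection{The Levi-Civita metric.}

We write the line element as in \cite{2},
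\begin{equation}
ds^2=-ar^{4\sigma}dt^2+r^{8\sigma^2-4\sigma}(dr^2+dz^2)+\frac{r^{2-4\sigma}}{a}d\phi^2,\tag{3}
\end{equation}
where $\phi$ has period $2\pi$. Its spatial metric is denoted by $g_0$, its lapse by $N_0$, and $U_0=\ln N_0$.

A tube $r=$ constant is intrinsically flat and has circumference $2\pi C$, with $C=r^{1-2\sigma}/\sqrt a$. If $\nu$ is its outward normal, its principal curvatures and the acceleration of static observers are given by
\begin{equation}
Ck_\phi=(1-2\sigma)\kappa,\qquad Ck_z=2\sigma(2\sigma-1)\kappa,\qquad C\,\partial_\nu U_0=2\sigma\kappa.\tag{4}
\end{equation}
Thus $\kappa=C(k_\phi+\partial_\nu U_0)$ is a measurable quantity.

\subsection{Isolated static bodies.}

Consider a smooth static spacetime $-N^2dt^2+g$, with $N=e^U$ and $G=c=1$. Space is complete and orientable and has one end, where
\begin{equation}
g_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O(|x|^{-2}),\qquad N=1-\frac M{|x|}+O(|x|^{-2}),\tag{5}
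\end{equation}
with the corresponding decay of derivatives. This is the standard form of a static field outside bounded matter \cite{10}.

Let $\mu$ be the energy density, $p_{ij}$ the stress, and $p$ its trace. If $R$ is the scalar curvature of $g$, the Einstein equations give
\begin{equation}
R=16\pi\mu,\qquad \Delta N=4\pi(\mu+p)N.\tag{6}
\end{equation}
Let $\Sigma$ be a minimal surface with normal $n$, second fundamental form $A$ and Gauss curvature $K$. The Gauss equation for its world sheet reads
\begin{equation}
8\pi p_{nn}=-K+\Delta_\Sigma U+|\nabla_\Sigma U|^2-\tfrac12|A|^2.\tag{7}
\end{equation}

We use the dominant energy condition (DEC), $|p_{nn}|\le\mu$ for all unit vectors $n$, and also the family of conditions
\begin{equation}
\mu\ge s(\mu+p),\qquad 0\le s<1.\tag{8}
\end{equation}
For $s=0$ this is $\mu\ge0$. The case $s=1/4$ follows from DEC. The case $s=1/2$ is $p\le\mu$, which holds for any gas of particles.

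By (6), the scalar curvature of $N^{2s}g$, and the mean curvature in that metric of a surface with mean curvature $H$ in $g$, are
\begin{equation}
\begin{split}
R_s&=N^{-2s}\big\{16\pi[\mu-s(\mu+p)]+2s(2-s)|\nabla U|^2\big\},\\
H_s&=N^{-s}(H+2s\,\partial_\nu U).
\end{split}\tag{9}
\end{equation}
On an LC tube, (4) gives
\begin{equation}
C(H+2s\,\partial_\nu U_0)=B_s\kappa,\qquad B_s=(1-2\sigma)^2+4s\sigma.\tag{10}
\end{equation}

\subsection{Rods and loops.}

We say that the body has an \emph{LC zone of accuracy} $\epsilon$ if the region $r_0\le r\le r_1$, $|z|\le z_0$ of (3) is embedded in space in such a way that $h=g-g_0$ and $u=U-U_0-\text{constant}$ satisfy
\begin{equation}
\sum_{j=0}^2\Big(\frac C{1+\kappa}\Big)^j\big(|\nabla^jh|+|\nabla^ju|\big)\le\epsilon.\tag{11}
\end{equation}
Norms and derivatives here are those of $g_0$. We put
\begin{equation}
C_0=C(r_0),\qquad L=z_0r_0^{4\sigma^2-2\sigma},\qquad \delta=\epsilon+C_0/L,\tag{12}
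\end{equation}
so that $2L$ is the LC length of the inner tube $T=\{r=r_0\}$.

From now on $c$ denotes a positive constant, which may change from line to line. Unless stated otherwise it depends only on an upper bound for $|\sigma|$, and we assume $\epsilon\le1/c$. By (11), lengths in the zone have their LC values up to a factor $1+O(\epsilon)$, and (4) and (10) hold up to errors $c\epsilon(1+\kappa)$.

The tube $T$ is to lie on the smooth boundary $S$ of a compact region $\Omega$, the \emph{source}, with the zone on its outer side. There are two cases.

\begin{itemize}
\item A \emph{rod}. Here $S$ consists of $T$ and two disjoint caps, one at each end. The spacetime has a reflection symmetry, acting as $z\to-z$ in the zone and as $x^3\to-x^3$ at infinity. The part of the mirror surface $P$ beyond $r=r_1$ is an annulus reaching infinity, and on it $\int p_{nn}\,dA\le0$. The last condition says that nothing outside the zone props the two halves apart. It holds trivially in vacuum.

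\item A \emph{loop}. The two ends of the zone are identified, possibly after a rotation, and $S=T$. There is vacuum beyond $r=r_1$. No symmetry is assumed, and the loop may be knotted.
\end{itemize}

Energy conditions are imposed only in $\Omega$. Together with (8) we always assume $H_s>0$ on $S$, and together with DEC we assume $H>0$ on $S$.

\section{Gyroscope precession and the outer bound.}

\subsection{Precession around a finite body.}

Let $\Gamma$ be a simple closed curve in the mirror surface $P$, whose exterior $P_\Gamma$ is an annulus reaching infinity. Let $\nu$ be its outward normal, $k$ its geodesic curvature and $dl$ its line element. A gyroscope is carried around $\Gamma$ at constant speed $W$ relative to the static observers.

A conformal change of the spacetime metric alters the derivative of the spin only by multiples of the spin and of the four-velocity. Hence the direction of the spin may be computed in the optical metric $-dt^2+N^{-2}g$ (compare \cite{16}). There $k\,dl$ is replaced by $(k-\partial_\nu U)dl$, and the comoving frame turns with respect to the spin by this amount times $(1-W^2)^{-1/2}$. The precession per revolution is therefore
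\begin{equation}
\Delta\phi=2\pi-\frac1{\sqrt{1-W^2}}\oint_\Gamma(k-\partial_\nu U)\,dl.\tag{13}
\end{equation}
For a circle in LC, (4) turns this into eq.~(28) of \cite{2},
\begin{equation}
\Delta\phi=2\pi\Big[1-\frac{(1-4\sigma)\kappa}{\sqrt{1-W^2}}\Big].\tag{14}
\end{equation}

Now $P$ is totally geodesic, so (7) holds on it with $A=0$. By (5), on large circles $\oint k\,dl\to2\pi$ and $\oint\partial_\nu U\,dl\to0$. The Gauss-Bonnet theorem on $P_\Gamma$ then gives $\oint_\Gamma k\,dl=2\pi+\int K\,dA$. Substituting $K$ from (7) and integrating the Laplacian, we obtain
\begin{equation}
\oint_\Gamma(k+\partial_\nu U)\,dl=2\pi+D,\qquad D=\int_{P_\Gamma}\big(|\nabla U|^2-8\pi p_{nn}\big)dA.\tag{15}
\end{equation}
Combining this with (13) yields the exact sum rule
\begin{equation}
\Delta\phi=2\pi-\frac1{\sqrt{1-W^2}}\Big(2\pi+D-2\oint_\Gamma\partial_\nu U\,dl\Big).\tag{16}
\end{equation}
In particular, if $P_\Gamma$ is empty of matter, the precession of a slow gyroscope cannot exceed twice the acceleration integrated along its path.

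\subsection{The outer bound for rods.}

Take for $\Gamma$ the circle $r=r_1$, $z=0$. By hypothesis $D\ge0$. By (4), the left side of (15) is $2\pi\kappa(r_1)$ up to an error $c\epsilon(1+\kappa(r_1))$. Thus \emph{every rod satisfies}
\begin{equation}
\kappa(r_1)\ge1-c\epsilon.\tag{17}
\end{equation}
Nothing about the source has been used, not even its regularity.

\subsection{The outer bound for loops.}

For loops we replace the mirror plane by the positive mass theorem, applied after a conformal change as in \cite{17}. We need Miao's version \cite{18}. Suppose a complete asymptotically flat three-metric has $R\ge0$ on both sides of a closed surface, on which the induced metrics agree. If the mean curvature from inside is strictly larger than that from outside, the mass is strictly positive.

We claim that \emph{every loop with $r_1\ge2r_0$ and $c\epsilon<\sigma^2\kappa(r_1)^2$ satisfies}
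\begin{equation}
(1+4\sigma^2)\,\kappa(r_1/2)\ge1.\tag{18}
\end{equation}

Suppose it does not, so that $\kappa<1$ in the collar $r_1/2\le r\le r_1$. Consider the metric $N^2g$. By (5) its mass is zero. By (9) with $s=1$, its scalar curvature is non-negative beyond $r_1$.

Normalize $N_0$ so that the constant in (11) vanishes. In the collar, interpolate between $N_0^2g_0$ near $r_1/2$ and $N^2g$ near $r_1$, using a cutoff function of $r/r_1$. The scalar curvature of $N_0^2g_0$ is $8\sigma^2\kappa^2/(N_0C)^2$. By (11), the interpolation changes it by at most $c\epsilon/(N_0C)^2$, so it remains positive.

In the new metric the torus $r=r_1/2$ is flat, with radius $N_0C$. By (10) its mean curvature is $(1+4\sigma^2)\kappa/(N_0C)$. Replace its interior by the flat solid torus with the same boundary. This has the larger mean curvature $1/(N_0C)$. The mass must then be positive, a contradiction.

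\section{The source and the inner bound.}

\subsection{A minimal section of the source.}

In this subsection $g$ may be any metric on $\Omega$ with $R\ge0$ and with $H>0$ on $S$. We recall the construction of \cite{14} in the form that we need.

For a rod, choose a smooth non-decreasing function $\theta(z)$ with $\theta'\le\pi/z_0$. It equals $0$ for $z\le-z'$, equals $\pi$ for $z\ge z'$, and lies strictly between these values otherwise, where $z'<z_0$. Extend $z$ smoothly to the caps, with $z<-z_0$ on one and $z>z_0$ on the other. Among regions $E\subset\Omega$ of finite perimeter, we minimize
\begin{equation}
{\cal F}(E)={\rm Area}(\partial E\setminus S)-\int_{\partial E\cap S}\cos\theta\,dA.\tag{19}
\end{equation}

First we check that the caps act as barriers. Let $\varrho$ be the distance to $S$, and extend $z$ inwards along the normals. For small $t>0$, choose $z_1>-z'$ so close to $-z'$ that $\tan\theta(z_1)\le t\min_T|\nabla z|$. Put
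\[
v=\varrho-t(z_1-z),\qquad V=\{v<0\},\qquad X=\nabla v/|\nabla v|.
\]
In the thin layer $V$ we have ${\rm div}\,X=-H+O(t)<0$. On the part $z\le z_1$ of $S$ we have $X\cdot\nu=-(1+t^2|\nabla z|^2)^{-1/2}\ge-\cos\theta$. The divergence theorem on $V\setminus E$ therefore gives
\[
{\cal F}(E\cup V)-{\cal F}(E)\le\int_{V\setminus E}{\rm div}\,X\le0.
\]
The same argument applies to the complement of $E$ at the other cap. So we may restrict to regions that contain the first layer and avoid the second.

On the remaining part of $S$, $\theta$ is bounded away from $0$ and $\pi$, so a minimizer exists. In three dimensions, $\partial E\setminus S$ is then a minimal surface, smooth up to its boundary, which meets $S$ at the angle $\theta$ \cite{19,20}. Its boundary separates the two caps. Hence some component $\Sigma$ has a boundary curve that is not contractible in $T$.

For a loop, put $\theta=\pi/2$. Since $S$ is a torus bounding an orientable manifold, there is a class in $H_2(\Omega,S)$ with non-zero boundary. Its area minimizer is a smooth two-sided stable surface meeting $S$ orthogonally (see \cite{21}). Again some component $\Sigma$ has a boundary curve that is not contractible in $T$.

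Along $\partial\Sigma$, let $\tau$ be the unit tangent and $\xi$ the normal to $\partial\Sigma$ within $S$, pointing out of $E$. The outward conormal and the normal of $\Sigma$ are
\[
\eta=\cos\theta\,\xi+\sin\theta\,\nu,\qquad n=\sin\theta\,\xi-\cos\theta\,\nu.
\]
Write $A=\nabla n$, and let $\Pi=\nabla\nu$ be the second fundamental form of $S$. The second variation under a unit normal displacement gives \cite{14}
\[
\int_\Sigma\big(|A|^2+R_{nn}\big)dA+\oint\frac{\Pi(\xi,\xi)+\cos\theta\,A(\eta,\eta)-\partial_\xi\theta}{\sin\theta}\,dl\le0.
\]
Let $k$ be the geodesic curvature of $\partial\Sigma$ in $\Sigma$. Since $\nu=\sin\theta\,\eta-\cos\theta\,n$ and $A$ is traceless,
\[
\Pi(\tau,\tau)=k\sin\theta+\cos\theta\,A(\eta,\eta).
\]
Also $|A|^2+R_{nn}=\frac12(R+|A|^2)-K$. The Gauss-Bonnet theorem now yields
\begin{equation}
\frac12\int_\Sigma\big(R+|A|^2\big)dA+\oint\frac{H-\partial_\xi\theta}{\sin\theta}\,dl\le2\pi\chi(\Sigma).\tag{20}
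\end{equation}
Consequently, if $\min_TH>\max|\nabla\theta|$, then $\Sigma$ is a disc and
\begin{equation}
\big(\min_TH-\max|\nabla\theta|\big)\,{\rm Length}(\partial\Sigma)\le2\pi.\tag{21}
\end{equation}

\subsection{The bound under condition (8).}

Rescale $N$ so that $N=1+O(\epsilon)$ on $T$. By (8) and (9), we may apply (21) to the metric $N^{2s}g$.

For a rod, $|\nabla\theta|\le(1+c\epsilon)\pi/L$, and $\partial\Sigma$ has length at least $(1-c\epsilon)2\pi C_0$. For a loop, $\nabla\theta=0$, and the length is at least $(1-c\epsilon)\min(2\pi C_0,2L)$. In either case
\[
\min_TH_s\le(1+c\epsilon)\Big(\frac1{C_0}+\frac\pi L\Big),
\]
and this is trivially true when the proviso of (21) fails. By (10), \emph{every rod or loop obeying (8) satisfies}
\begin{equation}
(B_s-c\epsilon)\,\kappa(r_0)\le(1+c\epsilon)\Big(1+\frac{\pi C_0}L\Big).\tag{22}
\end{equation}

\subsection{The bound under the dominant energy condition.}

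For small $\sigma$, the case $s=1/4$ of (22) does not exhaust DEC. We shall show that \emph{every rod or loop obeying DEC, with $\sigma\ne1/2$ and $\delta\le1/c$, satisfies}
\begin{equation}
|1-2\sigma|\,\kappa(r_0)\le1+c\delta.\tag{23}
\end{equation}
In this subsection $c$ also depends on a lower bound for $|1-2\sigma|$.

Choose units with $C_0=1$ and write $\kappa=\kappa(r_0)$. By (22) with $s=0$ we have $\kappa\le c$. We may assume $|1-2\sigma|\kappa>1$, since otherwise there is nothing to prove. Then on $T$
\[
H-|\nabla\theta|\ge H_*:=(1-2\sigma)^2\kappa-c\delta\ge1/c.
\]
By (21), $\Sigma$ is a disc whose boundary has length at most $c$. This boundary winds once around the tube; for a loop, any other non-contractible simple curve would be too long.

Integrate (7) over $\Sigma$ and use the result to eliminate $|A|^2$ from (20). With $\int K\,dA=2\pi-\oint k\,dl$, we find
\begin{equation}
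\int_\Sigma\big[8\pi(\mu-p_{nn})+|\nabla_\Sigma U|^2\big]dA+\oint\Big(\frac{H-\partial_\xi\theta}{\sin\theta}+k+\partial_\eta U\Big)dl\le4\pi.\tag{24}
\end{equation}
The first integral is non-negative by DEC. If $k_S$ is the geodesic curvature of $\partial\Sigma$ in $S$, then
\begin{equation}
k+\partial_\eta U=\sin\theta\,\big[\Pi(\tau,\tau)+\partial_\nu U\big]+\cos\theta\,\big[k_S+\partial_\xi U\big].\tag{25}
\end{equation}
Let $\alpha$ be the angle from $\partial_\phi$ to $\tau$. By (4) and (11),
\begin{equation}
\begin{split}
&\Pi(\tau,\tau)+\partial_\nu U=\kappa(\cos^2\alpha+4\sigma^2\sin^2\alpha)+O(\epsilon),\\
&\partial_\xi U=O(\epsilon),\qquad k_S\,dl=\pm d\alpha+O(\epsilon)\,dl.
\end{split}\tag{26}
\end{equation}

The only delicate term is $\oint\cos\theta\,d\alpha$, because we have no bound on the curvature of $\partial\Sigma$. It vanishes for a loop. For a rod, $\oint d\alpha=0$, since $\partial\Sigma$ is a simple curve winding once around a cylinder. Therefore
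\[
\oint\cos\theta\,d\alpha=\int\frac{d\cos\theta}{dz}(\zeta)\Big(\int_{\partial\Sigma\cap\{z>\zeta\}}d\alpha\Big)d\zeta.
\]
For almost every $\zeta$, the curve crosses the level $z=\zeta$ transversally, say at $2j$ points. If $j=0$ the inner integral vanishes. Otherwise it is taken over $j$ arcs.

Lifted to the plane, each arc is simple, starts and ends on a straight line, and stays above it. By the theorem of turning tangents, an arc starting with $\alpha\in(0,\pi)$ ends with $\alpha\in(-\pi,0)$ or $\alpha\in(\pi,2\pi)$. Each arc thus contributes less than $2\pi$ in absolute value, that is, less than $\pi$ per crossing. Hence
\begin{equation}
\Big|\oint\cos\theta\,d\alpha\Big|\le\pi\oint\theta'(z)\,|dz|\le c\delta.\tag{27}
\end{equation}

Inserting (25)--(27) into (24), we get
\[
4\pi+c\delta\ge\oint\Big(\frac{H_*}{\sin\theta}+\kappa\sin\theta\cos^2\alpha\Big)dl\ge2\sqrt{H_*\kappa}\oint|\cos\alpha|\,dl.
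\]
The last integral is at least $2\pi-c\epsilon$, because $\phi$ changes by $2\pi$ along the curve. So $\sqrt{H_*\kappa}\le1+c\delta$, which gives (23).

\subsection{The width of the zone.}

Let $B$ stand for $B_s$ under (8), or for $|1-2\sigma|$ under DEC. Let $\sigma$ range over a compact set on which $B>0$, and let $\delta$ be small. Since $\kappa(r_0)/\kappa(r_1)=(r_1/r_0)^{4\sigma^2}$, the inner and outer bounds give, for a rod,
\begin{equation}
\Big(\frac{r_1}{r_0}\Big)^{4\sigma^2}\le\frac{1+c\delta}B.\tag{28}
\end{equation}
For a loop satisfying the provisos of (18), the same holds with $r_1$ replaced by $r_1/2$ and the right side multiplied by $1+4\sigma^2$.

The redshift factor across the zone is $Z=(r_1/r_0)^{2\sigma}$. We have $-\ln B_s=4(1-s)\sigma+O(\sigma^2)$ and $-\ln|1-2\sigma|=2\sigma+O(\sigma^2)$. Therefore, \emph{for these rods and loops, as $\sigma\to0^+$ with $\delta/\sigma\to0$,}
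\begin{equation}
\limsup Z\le e^{2(1-s)}\ \ \text{under (8)},\qquad \limsup Z\le e\ \ \text{under DEC}.\tag{29}
\end{equation}

\section{Bodies that approach the bounds.}

\subsection{Smoothing a shell.}

Our examples start from a thin shell \cite{22} between two static vacuum metrics, each of which continues a little beyond the shell. We first check that the shell can be smoothed.

In Gaussian coordinates the two spacetime metrics are $dy^2+\gamma^\pm$, with $\gamma^-=\gamma^+-yJ$ for a smooth tensor $J$. Let $f$ be the convolution of $\max(-y,0)$ with a smooth even bump of unit integral, supported in $|y|\le b$ and non-increasing in $|y|$. Then $f''$ is that bump. The smooth metric
\[
dy^2+\gamma^++fJ
\]
equals the inner metric for $y\le-b$ and the outer one for $y\ge b$.

For $y\ge0$, monotonicity gives $|f'|\le bf''$ and $|f|\le b^2f''$. For $y\le0$ the same estimates hold for $f+y$. Compare with the outer vacuum metric in the first case and with the inner one in the second. We find that the energy-momentum tensor is
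\begin{equation}
T_{\alpha\beta}=f''(y)\,\big[S_{\alpha\beta}+O(b)\big],\tag{30}
\end{equation}
where $S_{\alpha\beta}$ is the surface tensor of the shell. Hence, if the shell obeys (8) or DEC strictly, the smooth body obeys the same condition for small $b$.

\subsection{Exact zones.}

Suppose $0<\sigma<1-s$ and $B_s>0$, and take any $L$ and any radii with
\[
1<\kappa(r_1)<\kappa(r_0)<1/B_s.
\]
Join LC to a flat interior at a radius slightly below $r_0$. By (4), the surface density and stresses of the shell satisfy
\begin{equation}
8\pi C\mu=1-(1-2\sigma)^2\kappa,\qquad 8\pi C(\mu+p)=4\sigma\kappa,\qquad 8\pi Cp_{zz}=\kappa-1.\tag{31}
\end{equation}
Condition (8) holds strictly because $B_s\kappa<1$, so we may smooth the shell.

All the coaxial tubes have $H_s>0$. Indeed, within the layer $H_s$ lies between its inner and outer values, up to $O(b)$. To form $S$, continue $T$ beyond $|z|=z_0$ by a tube that narrows so slowly that $H_s$ stays positive. Once it has entered the flat core, close it with convex caps.

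Outside $\Omega$ and the zone, extend $g$ and $U$ with reflection symmetry, so that the spacetime is flat outside a compact set. On $P$, let $U$ become constant within a very thin annulus beyond $r_1$. The integral of $|\nabla U|^2$ in (15) is then as small as we please. Since $\kappa(r_1)>1$, (15) gives $\int p_{nn}\,dA<0$.

This is a rod with $\epsilon=0$. Thus \emph{(17) and (22) describe exactly, apart from the end points, the zones of arbitrary length allowed by our hypotheses.} These examples use unrestricted matter outside the source. The next ones use none.

\subsection{Spheroids in vacuum.}

Put $m=2\sigma$, $x=\sqrt{1+r^2}$ and $q=1+r^{-2}\sin^2\vartheta$. With a suitable unit of length, the $\gamma$ metric \cite{9} is
\begin{equation}
N=\Big(\frac r{1+x}\Big)^m,\qquad g=\rho^2\Big[q^{1-m^2}\Big(\frac{dr^2}{x^2}+d\vartheta^2\Big)+\sin^2\vartheta\,d\phi^2\Big],\qquad \rho=\frac r{2^mN}.\tag{32}
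\end{equation}
We take $0<m\le1$. With $z=\pi/2-\vartheta$, each coefficient of $g$ is that of $g_0$, for $a=1$, times a smooth function of $(r^2,z^2)$ equal to $1$ at the origin. The same is true of $N$, up to a constant factor.

On a spheroid $r=$ constant, measure curvatures in the unit $(r\rho\,q^{(1-m^2)/2})^{-1}$. Differentiating (32) gives
\begin{equation}
\partial_\nu U=m,\qquad k_\phi=x-m,\qquad k_\vartheta=m^2x-m+(1-m^2)\frac xq.\tag{33}
\end{equation}
In particular $H>0$ and $H_s>0$.

The spheroid is isometric to a surface of revolution in Euclidean space, with distance $\rho\sin\vartheta$ from the axis and meridian line element $\rho\,q^{(1-m^2)/2}d\vartheta$. In the same unit, the principal curvatures of that surface are
\begin{equation}
k^0_\phi=w:=\Big(r^2+\frac{q^{1-m^2}-1}{q-1}\Big)^{1/2},\qquad k^0_\vartheta=\frac1w\Big(m^2r^2+(1-m^2)\frac{x^2}q\Big).\tag{34}
\end{equation}
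Fill the spheroid $r=r_s$ with this flat region, at constant lapse. Let $\hat\mu$, $\hat p_\vartheta$, $\hat p_\phi$ be $8\pi$ times the surface density and pressures. The junction conditions read $\hat p_\vartheta=\partial_\nu U+k_\phi-k^0_\phi$, $\hat p_\phi=\partial_\nu U+k_\vartheta-k^0_\vartheta$ and $\hat\mu+\hat p_\vartheta+\hat p_\phi=2\partial_\nu U$. Hence
\begin{equation}
\begin{split}
\hat p_\vartheta&=x-w,\\
\hat p_\phi&=m^2\Big(x-\frac{r^2}w\Big)-(1-m^2)\frac{x(x-w)}{qw},\\
\hat\mu&=2m-\hat p_\vartheta-\hat p_\phi.
\end{split}\tag{35}
\end{equation}

Fix $\lambda>0$, take $r_s=e^{-\lambda/m}$, and let $m\to0$. The fraction in $w$ is the mean of $(1-m^2)t^{-m^2}$ over $1\le t\le q$. Therefore
\[
x\ge w\ge(1-m^2)q^{-m^2/2}\ge1-m^2-\tfrac12m^2\ln q.
\]
We now use $q\le x^2/r_s^2$ and $(\ln q)/q\le1$. They give, uniformly on the shell,
\begin{equation}
0\le\hat p_\vartheta\le\lambda m+O(m^2),\qquad \hat p_\phi=O(m^2),\qquad \hat\mu\ge(2-\lambda)m-O(m^2).\tag{36}
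\end{equation}
For small $m$ the shell obeys DEC strictly if $\lambda<1$, and (8) strictly if $\lambda<2(1-s)$. Smooth it as in section 5.1.

Choose $r_0=2r_s$ and $r_1=z_0=m^2$, and let $S$ be the spheroid $r=r_0$. In this zone $\kappa=r^{-m^2}$ is bounded, and the remark after (32) gives $\epsilon=O(m^4)$. The ratio $C_0/L=r_0^{1-m^2}/m^2$ is exponentially small. So $\delta/\sigma\to0$, while
\begin{equation}
Z=e^\lambda\,(m^2/2)^m\to e^\lambda.\tag{37}
\end{equation}
Thus \emph{the constants in (29) are optimal, even among smooth rods that are surrounded by vacuum and obey the energy condition everywhere.}

\section{Discussion}

For $\sigma\ne0$ the function $\kappa$ falls below $1$ beyond the radius
\begin{equation}
r_*=a^{-1/(8\sigma^2)}.\tag{38}
\end{equation}
By (17), no sequence of rods can converge to LC on a zone that extends past $r_*$, whatever the rods are made of. For limits taken about the equatorial plane, this answers the question of \cite{9} in the negative, and not only for the $\gamma$ metric. It also gives $a$ a meaning for finite bodies: it fixes the radius by which the finite length must have made itself felt.

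The mechanism is weight. By (31), a shell carries the axial force $(\kappa-1)/4$, and (15) says that this force must balance the attraction between the two halves of the body. Each logarithmic interval of the zone adds to that attraction, while the energy conditions limit the force that the source can bear.

In the remaining remarks we let $\delta\to0$, except where the plane limit is discussed.

For rods, (28) requires $B_s\le1$, that is, $0\le\sigma\le1-s$. For loops it requires $\sigma\ge0$. So non-negative density alone excludes every negative $\sigma$. Finiteness is essential here, since the infinite shell (31) has positive density for any $\sigma$ when $\kappa$ is small.

Next consider the gyroscope. In \cite{2} the precession (14) may be forward or retrograde for $\sigma<1/4$, depending on $r$ and $W$. For a slow gyroscope around a rod with $0<\sigma<1/4$, the window (2) leaves only
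\begin{equation}
\frac{8\pi\sigma^2}{(1-2\sigma)^2}\le\Delta\phi\le8\pi\sigma\quad(\mu\ge0),\qquad\quad
\frac{4\pi\sigma}{1-2\sigma}\le\Delta\phi\le8\pi\sigma\quad(\text{DEC}).\tag{39}
\end{equation}
The retrograde regime at low speed is thus never produced by such a body.

We can also say when $\phi$ ceases to behave as an angle. By (4), the LC field varies on the scale $\ell=C_0/\kappa(r_0)$. Let us say that a sequence of sources with fixed $\sigma$ \emph{flattens into a plane} if $\epsilon\to0$ while $C_0/\ell$ and $L/\ell$ both tend to infinity. Dividing (22) by $\kappa(r_0)$ gives
\begin{equation}
B_s-c\epsilon\le(1+c\epsilon)\Big(\frac\ell{C_0}+\frac{\pi\ell}L\Big),\tag{40}
\end{equation}
so flattening requires $B_s\le0$. For $s=0$ this means $\sigma=1/2$. In particular $\sigma=-1/2$ is impossible. For $s>0$ we have $B_s\ge1-(1-s)^2>0$. Hence no source obeying DEC, with $H_{1/4}>0$ on its envelope, can flatten at all.

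The case $\sigma=1/2$ does occur. Put $m=1$ in (32), which gives the Schwarzschild metric, and let $r_s\to0$ with $r_0=2r_s$, $r_1=4r_s$ and $z_0=\sqrt{r_s}$. Then $\epsilon\to0$, $C_0=1$, $L=\sqrt{r_s}$ and $\ell=2r_s$, so the source flattens. From (35),
\[
\hat p_\vartheta=\hat p_\phi=x-r_s\to1,\qquad \hat\mu=2(1-x+r_s)\to0^+.
\]
The limit is a wall with pressure and no energy density. It stands at a positive distance from the horizon $r=0$, and it has flat space on both sides. This locates a source for $\sigma=1/2$, and shows why no singularity of the exterior curvature reveals it. The preference of \cite{2} for $\sigma=1/2$ over $\sigma=-1/2$ is thereby proved for the sources considered here, with the qualification that the plane must violate DEC.

Some questions remain open. We have not removed the mirror plane for rods, nor the mean convexity of their ends. The bound (23) is shown to be optimal only as $\sigma\to0$, and all our examples are rods rather than loops. Rotating bodies have not been considered.

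\end{document}
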